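# Strategic Dominance in the Long Run: A Dichotomy for Limit-Average Resolver Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** An automaton $\mathcal B$ strategically dominates $\mathcal A$ if each way of resolving the nondeterminism of $\mathcal A$ is matched, on all words, by a way of resolving that of $\mathcal B$. Henzinger, Mazzocchi, and Saraç decided this relation, and a logic of resolvers containing it, for automata whose runs take finitely many values. We determine what remains computable for limit averages, where even trace inclusion is undecidable. The value of every sentence with at most two quantifier alternations can be computed to any precision. This covers the distance from strategic dominance, and it gives an approximate inclusion test for mean-payoff automata on infinite trees. With three alternations, no algorithm can distinguish the value $0$ from values at most $-1/500$, even for one fixed sentence and bounded weights.

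## 1 Introduction

The performance of a nondeterministic model depends on when its choices are made. Consider a cache that holds one of two items, and score a run by its long-run hit rate. On every sequence of requests, some run hits at rate 1. Trace inclusion therefore cannot tell this cache from an ideal one. An implementation, however, must choose its item before the next request arrives, and every implementation has hit rate 0 on some sequence.

*Strategic dominance* [12] detects the difference because it compares implementations. Write $\mathcal A^f(w)$ for the value of the word $w$ when the choices of $\mathcal A$ are made by the strategy, or *resolver*, $f$. The amount by which $\mathcal B$ fails to dominate $\mathcal A$ is

$$d(\mathcal A,\mathcal B)=\sup_f\ \inf_g\ \sup_w\ \big(\mathcal A^f(w)-\mathcal B^g(w)\big).$$

*Resolver logic* allows arbitrary sequences of such quantifiers. It is decidable for the value functions Inf, Sup, LimInf, and LimSup, and its extension to other value functions was left open in [12].

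For limit averages, the existing method is unavailable. It relies on complementing tree automata, whereas mean-payoff conditions are not regular and exact comparison is undecidable [4, 10]. One may still hope for a quantitative form of Rabin's theorem, under which every sentence could be evaluated with arbitrarily small error. We show that this holds through two alternations, the level of strategic dominance, and fails at three.

**Relation to prior work.** Quantitative simulation was introduced as a decidable sufficient condition for inclusion [5]. Distances are computable for expressions built from *deterministic* mean-payoff automata [4]. Exact questions are undecidable for boolean combinations of mean-payoff objectives in games [14] and for several limit-average hyperproperties [11]. The closest positive result is by Colcombet and Daviaud [7], who approximately compare min-plus automata on finite words by approximating products of matrices. Our Lemma 4.3 is a counterpart of their result in which an opponent takes part in choosing the product.

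We borrow several techniques. The algorithm uses Colcombet's deterministic factorizations [6], the aiming argument of Blackwell [2] and of Krasovskii and Subbotin [13], and positional determinacy as in the complementation of tree automata [15]. The lower bound uses token populations as in [1], repeated trials in the spirit of Condon and Lipton [8], and multiplicative weights on dyadic intervals as in [9].

**Contributions of this paper.** First, we give an approximation algorithm for all sentences with at most two alternations. Resolvers may use infinite memory, and a sentence may combine both limit averages with the four value functions above. The main tool is a rescaling theorem: a tall finite tree can be replaced by one of computable height while nearly preserving what a player can force in it.

Second, we prove that three alternations cannot be approximated. Thus strategic dominance can be *checked* up to any error, whereas *synthesizing* a component subject to dominance is undecidable even with a constant gap.

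Third, we classify all prefixes in which the resolver quantifiers precede the word quantifiers.

## 2 Definitional Framework

An *automaton* over a finite alphabet $\Sigma$ has finitely many states, an initial state, and transitions with rational weights. Every state has a successor on every letter. A run is evaluated by applying one of Inf, Sup, LimInf, LimSup, LimInfAvg, and LimSupAvg to its weights. The last two, the *limit averages*, are the lower and upper limits of the averages of the first $n$ weights.

A *resolver* maps each finite run and next letter to a permitted successor state. A resolver $f$ of $\mathcal A$ produces one run on each $w\in\Sigma^\omega$, whose value is $\mathcal A^f(w)$.

**Definition 2.1 (sentence).** A *term* is built from atoms $\mathcal A^f(w)$ and rational constants by addition, multiplication by rationals, min, and max. A *sentence* is a term preceded by sup and inf quantifiers binding all its word and resolver variables. It denotes a real number, its *value*. An *alternation* is a change between sup and inf in the prefix.

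If sup and inf are read as $\exists$ and $\forall$, the assertion that the term is nonnegative is true when the value is positive and false when it is negative. Every term has a computable Lipschitz constant for the maximum norm.

**Definition 2.2 (approximability).** A class of sentences is *approximable* if an algorithm, given a sentence of the class, its automata, and a rational $\varepsilon>0$, computes a rational within $\varepsilon$ of the value.

A *labeling* is a map $f:\Sigma^*\to F$ with $F$ finite. We regard finite words as nodes of a tree, letters as directions, and infinite words as branches. An automaton *reads $f$ along $w$* if it reads $(f(u),\sigma)$ for each successive prefix $u\sigma$ of $w$. The finite words read in this way are the *traces* of $f$. A *slab* of height $H$ is a labeling of $\Sigma^{<H}$, and its *leaves* are the words in $\Sigma^H$.

## 3 Dominance Distance and the Alternation Dichotomy

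We start by showing that approximation is necessary. All proofs appear in the appendix.

**Proposition 3.1.** *For limit-average automata, it is undecidable whether $d(\mathcal A,\mathcal B)\le 0$.*

The next two theorems are our main results.

**Theorem 3.2.** *The sentences with at most two alternations are approximable.*

**Theorem 3.3.** *From a two-counter machine one can compute LimInfAvg-automata $\mathcal A,\mathcal B,\mathcal C$ with weights in $[-2,16]$ such that*

$$\sup_f\ \inf_g\ \sup_h\ \inf_w\ \big(\mathcal C^h(w)-\mathcal A^f(w)-\mathcal B^g(w)\big)$$

*equals $0$ if the machine halts, and is at most $-1/500$ otherwise.*

This sentence asks for an implementation of $\mathcal A$ whose sum with any implementation of $\mathcal B$ is dominated by an implementation of $\mathcal C$.

**Corollary 3.4.** *Fix a prefix in which resolver quantifiers precede word quantifiers. The sentences with this prefix are approximable iff it has no alternating subsequence consisting of three resolver quantifiers and one word quantifier.*

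## 4 Approximating Two Alternations

After negating the sentence if necessary, its prefix has the form $\sup^*\inf^*\sup^*$. Theorem 3.2 then follows from Lemmas 4.2 and 4.5.

**Monitors.** We first reduce to a payoff that depends on a single branch.

**Definition 4.1 (monitor).** A *monitor* consists of:

- a deterministic automaton $\mathcal D$ over $F\times G\times\Sigma$ and a nondeterministic automaton $\mathcal N$ over $\Sigma$, both with rational weight vectors in $[0,1]^d$;
- a coloring of pairs of their states that is eventually constant along every pair of runs on a common branch;
- a term $\Phi(\kappa,x,y)$ in the variables $x,y$ for each color $\kappa$.

Let $\mathcal D$ read labelings $f,g$ along $w$, and let $\rho$ be a run of $\mathcal N$ on $w$. The *payoff* is $\Phi(\kappa,x,y)$, where $\kappa$ is the final color, and $x$ and $y$ list the LimInfAvg and LimSup values of all $2d$ weight coordinates. The *value* of the monitor is $\sup_f\inf_g\sup_{w,\rho}\Phi$.

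**Lemma 4.2.** *From a $\sup^*\inf^*\sup^*$ sentence and $\varepsilon>0$, one can compute a monitor whose value is within $\varepsilon$ of that of the sentence. This remains true if the first two blocks may also bind labelings, and atoms may also be values of deterministic automata reading these labelings along a word variable.*

**Rescaling matrices.** Matrix products are min-plus, while scalars act on entries by ordinary multiplication. If $X$ and $Y$ have their infinite entries in the same places, $\|X-Y\|$ is the largest absolute difference between corresponding finite entries. Otherwise it is $\infty$.

**Lemma 4.3.** *Given a morphism $M$ from $(F\times\Sigma)^*$ to square matrices over $\mathbb Q\cup\{\infty\}$, and $\varepsilon>0$, one can compute $N$ with the following property. Let $H,H'$ be positive multiples of $N$. For every slab $f$ of height $H$, there is a slab $f'$ of height $H'$ such that each length-$H'$ trace $u'$ of $f'$ has a length-$H$ trace $u$ of $f$ with*

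$$\|M(u')/H'-M(u)/H\|\le\varepsilon.$$

The ratio $H'/H$ is unrestricted, so the lemma both shrinks and stretches trees.

**Rescaling games.** The *summary* of a nonempty finite run consists of its first state, last state, coordinatewise maximal weight, and average weight. Two summaries are *$\varepsilon$-close* if their first three components agree and their averages differ by at most $\varepsilon$ in each coordinate.

In the *slab game*, Adam chooses a $G$-label at the current node, then Eve chooses a direction, and this repeats until a leaf is reached. The *outcome* is the leaf together with the summary of the run of $\mathcal D$. A *goal* is a starting state of $\mathcal D$ and a set of outcomes.

**Lemma 4.4.** *Given $\mathcal D,\mathcal N$, an integer $K$, and $\varepsilon>0$, one can compute $N$ with the following property. Let $H,H'$ be positive multiples of $N$, let $f$ be a slab of height $H$, and fix $K$ goals that Eve can each force on $f$. Then there are a slab $f'$ of height $H'$ and a map $\beta:\Sigma^{H'}\to\Sigma^H$ such that:*

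1. *For each goal, Eve can force on $f'$ an outcome $(v',s')$ such that $(\beta(v'),s)$ belongs to the goal for some $s$ that is $\varepsilon$-close to $s'$.*
2. *For every run of $\mathcal N$ on $\beta(v')$, from any state, some run on $v'$ has an $\varepsilon$-close summary.*

Eve's strategies for vector goals may need memory that grows with the height, so they cannot be written into finite labels. The proof replaces them locally by positional strategies for boundedly many linear objectives, to which Lemma 4.3 applies.

**Handling infinite trees.** We cut the tree into slabs of geometrically growing heights. Up to a small error, the payoff is an $\omega$-regular function of the rounded summaries of these slabs. By Lemma 4.4, the possible behaviors of all these slabs can be found by enumerating the slabs of a single computable height.

**Lemma 4.5.** *The value of a monitor can be computed to any precision.*

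## 5 Inapproximability of Three Alternations

In a monitor, the nondeterministic automaton does not read the labelings. One more alternation lets it do so.

**Testing a population.** A *test* has a finite state set $Q$ with an initial state and a set of *good* states, finite sets $B$ of choices and $\Sigma$ of replies, and a transition function $Q\times\{0,1\}\times B\times\Sigma\to Q$. It is played with finitely many tokens, all starting in the initial state, which is not good. In each step, Eve gives a command bit and a choice for each token. Adam then gives one reply, which applies to all tokens. Fix $r=2^{6000}$.

**Lemma 5.1.** *From a two-counter machine one can compute a test with the following properties.*

1. *If the machine halts, there are $K,T\ge1$ such that Eve, with $K$ tokens, can ensure that at most $2K/r$ tokens are not good after $T$ steps.*
2. *Otherwise, for every finite set of tokens with nonnegative weights, Adam can ensure that the good tokens never carry more than a fraction $1/r$ of the total weight.*

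**Using time scales as tokens.** The population size $K$ has no computable bound, and an automaton can store only a fixed number of tokens. We therefore store one token and let its *age* determine which member of the population it imitates. The labeling $g$ decides when this age starts to count. The labeling $f$ selects a member by marking an interval whose length corresponds to that member's age.

**Lemma 5.2.** *From a two-counter machine one can compute a LimInfAvg-automaton $\mathcal E$ over an alphabet $F\times G\times\Sigma$, with weights in $[-2,16]$, such that:*

1. *If the machine halts, there is a labeling $f$ such that, for every labeling $g$, some run of $\mathcal E$ reading $f,g$ along some branch has value at least $0$.*
2. *Otherwise, for every $f$ there is $g$ such that all runs along all branches have value at most $-1/500$.*

Theorem 3.3 follows by letting $h$ copy both labelings and select the branch and the run. The final word quantifier verifies the copies.

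## 6 Applications

### 6.1 Comparing Word Automata and Hyperproperties

Theorem 3.2 applies to limit-average versions of the problems studied in [12].

**Corollary 6.1.** *For limit-average automata, the following are computable to any precision:*

- *the dominance distance $d(\mathcal A,\mathcal B)$;*
- *the hyperproperty inclusion distance $\sup_f\inf_g\sup_w|\mathcal A^f(w)-\mathcal B^g(w)|$;*
- *the trace inclusion distance $\sup_w\sup_f\inf_g(\mathcal A^f(w)-\mathcal B^g(w))$;*
- *the bottom value $\inf_w\sup_f\mathcal A^f(w)$;*
- *the distance from history-determinism $\inf_f\sup_g\sup_w(\mathcal A^g(w)-\mathcal A^f(w))$.*

### 6.2 Comparing Tree Automata

Consider complete nondeterministic automata on infinite trees, with weight vectors on their transitions. A branch of a run is evaluated by a term in the values of the weight coordinates, each under one of our six value functions. This includes mean-payoff parity conditions. The value $\mathcal T(t)$ of a tree $t$ is the supremum over runs of the infimum over branches.

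**Corollary 6.2.** *For two such automata, $\sup_t(\mathcal T_1(t)-\mathcal T_2(t))$ is computable to any precision.*

## 7 Conclusion

Two alternations are the exact limit of approximate model checking for resolver logic with limit averages. Strategic dominance and tree-automata inclusion lie within this limit, while synthesis under dominance lies beyond it. Our algorithm establishes computability only, and the complexity of approximation remains open. So does the classification of longer prefixes that interleave word and resolver quantifiers.

## Appendix: Omitted Proofs

### Proofs of Section 3

Theorem 3.2 follows from Lemmas 4.2 and 4.5. The lemmas of Sections 4 and 5 are proved below, independently of Section 3.

**Proof of Theorem 3.3.** Take $\mathcal E$ from Lemma 5.2, and use the disjoint union $\Sigma\cup F\cup G\cup\{\triangleright\}$ as alphabet. The word $\triangleright u$ represents the node $u$. A missing or repeated $\triangleright$ sends each automaton that is not yet in a sink to a sink of weight 0.

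At each node, $\mathcal A$ chooses an $F$-label and $\mathcal B$ chooses a $G$-label, with weight 0. On a letter of $F\cup G$, each enters a sink, of weight 1 if the letter is its current label and of weight 0 otherwise. Their resolvers thus correspond to the labelings $f$ and $g$.

The automaton $\mathcal C$ chooses both labels at each node. On a letter of $F\cup G$, it enters a sink, of weight 1 if the letter is one of these labels and of weight 0 otherwise. It also simulates $\mathcal E$, choosing at each node a transition consistent with its labels. If the next direction agrees with that transition, it takes the transition and its weight. Otherwise it abandons the simulation and continues choosing labels with weight 0.

If $h$ copies a label incorrectly, querying the true label at that node gives the term the value $-1$. If all copies are correct, the term is the value of the simulated run on the selected branch, and is 0 on all other words. Lemma 5.2 now gives the claim. ∎

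**Proof of Proposition 3.1.** It is undecidable whether, for a limit-average automaton $\mathcal E$ over $F$, the supremum of the run values is nonnegative on every word [4]. Apply the preceding construction with a single direction, omitting $G$ and $\mathcal B$. The labelings are now the words over $F$, and $d(\mathcal A,\mathcal C)\le0$ iff $\mathcal E$ has this property. ∎

**Proof of Corollary 3.4.** If the subsequence occurs, use Theorem 3.3 or its negation, with dummy variables.

Suppose it does not occur. Sentences without word variables are constants, so assume there is one. Then there are at most three resolver blocks. If there are three, all word quantifiers have the same kind as the last block, and Theorem 3.2 applies.

Otherwise, we may assume that the resolver prefix is $\sup^*\inf^*$. Fix the resolvers, let $x(w)$ list their values on $w$, and put $X=\{x(w):w\in\Sigma^\omega\}$. The rest of the sentence is a function $\Psi(X)$ that is $L$-Lipschitz for the Hausdorff distance $d_H$, where $L$ is a Lipschitz constant of the term. For a finite $\zeta$-dense grid $Z$ in the range of possible values,

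$$\Psi(X)\le\min_{\emptyset\ne Y\subseteq Z}\big(\Psi(Y)+L\,d_H(X,Y)\big)\le\Psi(X)+2L\zeta.$$

Each $\Psi(Y)$ is a computable rational, and

$$d_H(X,Y)=\inf_{(w_y)_{y\in Y}}\ \sup_w\ \max\Big(\min_{y\in Y}\|x(w)-y\|_\infty,\ \max_{y\in Y}\|x(w_y)-y\|_\infty\Big).$$

Using separate variables for each $Y$, we obtain a $\sup^*\inf^*\sup^*$ sentence within $2L\zeta$ of the original. Theorem 3.2 applies to it. ∎

### Proofs of Section 4

**Proof of Lemma 4.2.** Affine changes put all weights in $[0,1]$. Complementing weights eliminates LimSupAvg and LimInf. Storing the extreme weight seen so far converts Inf and Sup into LimSup. All atoms are then LimInfAvg or LimSup values, which do not depend on finite prefixes.

Represent a resolver in the first two blocks by a labeling whose labels map a state and a letter to a successor. Represent a word variable in these blocks by a labeling with directions, which selects one branch. Replace its occurrences by a fresh word variable in the last block, and subtract a large penalty unless that word is the selected branch. A deterministic LimSup-automaton checks this condition.

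The first two blocks are now $\sup_f\inf_g$ over labelings. Let $\mathcal D$ compute all weights that they determine. Let $\mathcal N$ be the product of the automata of the resolver variables in the last block. For a run $\rho$ of $\mathcal N$ on a suffix of $w$, let $x(w,\rho)$ list the values of all coordinates of $\mathcal D$ and $\mathcal N$. The last block has value

$$U(f,g)=\sup\ t\big(x(w_1,\rho_1),\dots,x(w_k,\rho_k)\big).$$

Here $t$ is an $L$-Lipschitz term, and the runs start in the initial state $c_0$ and are *compatible*: they agree on common prefixes of their words.

To reduce to one word, fix a finite $\zeta$-dense grid $Z$ of value vectors and a rounding map into it. Extend $g$ by sets $Y_I(u,c)\subseteq Z^I$, for every node $u$, state $c$ of $\mathcal N$, and nonempty $I\subseteq[k]=\{1,\dots,k\}$. We impose two conditions.

- The diagonal $\Delta_I(u,c)=\{z:(z,\dots,z)\in Y_I(u,c)\}$ is nonempty.
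- If $I$ is partitioned into classes $I_\sigma$ indexed by distinct directions, and each $c_\sigma$ is a $\sigma$-successor of $c$, then $Y_I(u,c)\supseteq\prod_\sigma Y_{I_\sigma}(u\sigma,c_\sigma)$.

Each label also repeats the sets of its children, so $\mathcal D$ can check the conditions and the copies. A violation leads to a sink whose color has a payoff exceeding all values of $t$.

Otherwise, the color records the current diagonals and the maximum $b$ of $t$ on $Y_{[k]}(\mathrm{root},c_0)$. The diagonals can only shrink along a run, so the color stabilizes. Set

$$\Phi=b+L\max_I\operatorname{dist}\big(x(w,\rho),\Delta_I\big).$$

Suppose the conditions hold, and consider a compatible family. Choose a depth at which its distinct words have separated and its colors have stabilized. For each class $I$ of equal words, choose a point of $\Delta_I$ nearest to their common value vector. By upward induction, the resulting tuple belongs to $Y_{[k]}(\mathrm{root},c_0)$. Hence the family's value under $t$ is at most the payoff of one of its members. Thus every extension of $g$ satisfies $\sup_{w,\rho}\Phi\ge U(f,g)$.

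Conversely, let $Y_I(u,c)$ contain the rounded value tuples of all compatible families whose words pass through $u$ and whose runs start there in $c$. Both conditions hold, and $\sup_{w,\rho}\Phi\le U(f,g)+2L\zeta$. Choose $\zeta$ accordingly. ∎

**Proof of Lemma 4.3.** We may assume that the finite entries of the letter matrices lie in $[-1,1]$. Add two isolated matrix indices. The first has a loop of weight 1 on every letter, so its diagonal entry, the *clock*, equals the length of the word. The second has no transitions, so its diagonal entry detects the empty word.

Let $n$ be the dimension. Obtain $\varphi(u)$ from $M(u)$ by replacing all finite entries with 0. Then $\varphi$ is a morphism onto a finite monoid $S$. We repeatedly use

$$\|M(u)-\varphi(u)\|\le|u|,\qquad \|XY-X'Y'\|\le\|X-X'\|+\|Y-Y'\|.$$

Extend slabs arbitrarily to labelings, and write $f_u$ for the labeling below a trace $u$.

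*Step 1: An ordered automaton.* We need a deterministic transition system over $F\times\Sigma$, with states $1,\dots,K$, that has the following property. Let $L(p,k)$ contain the words whose run from $p$ has all intermediate states at most $k$. The first and last states do not count as intermediate. A *$k$-loop* is a nonempty word of $L(k,k)$ whose run ends in $k$. We require

$$\varphi(xx')=\varphi(x)\quad\text{for all $k$-loops }x,x'.\tag{1}$$

This is Colcombet's construction [6], which we recall. Write $a\le_J b$ if $a\in SbS$, with associated equivalence $\sim_J$. The states are the *valid* sequences $(a_1,\dots,a_m)$, meaning that $a_1<_J\dots<_Ja_m$ and $a_i\cdots a_m\sim_Ja_i$ for all $i$. On a letter with image $a_{m+1}$, move to the longest valid sequence of the form $(a_1,\dots,a_{i-1},a_i\cdots a_{m+1})$. Give longer sequences smaller numbers.

Along a loop $x$ at $(a_1,\dots,a_m)$, the length never falls below $m$, so $a_m\varphi(x)=a_m$. Let $y$ be the shortest nonempty prefix of $x$ after which the length is $m$. The sequence $(a_1,\dots,a_m,\varphi(y))$ satisfies the product conditions but is not valid. Hence $\varphi(y)\sim_Ja_m$, and therefore $\varphi(x)\sim_Ja_m\varphi(x)$. In a finite monoid this implies $\varphi(x)\in Sa_m\varphi(x)=Sa_m$. Since $a_m\varphi(x')=a_m$, equation (1) follows.

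*Step 2: The induction.* We prove the following statement for $k=0,\dots,K$.

> $(P_k)$ For each $\varepsilon>0$ one can compute $N$ such that, for every state $p$, all reals $H,H'\ge N$, and every labeling $f$, there is a labeling $f'$ with this property: each trace $u'\in L(p,k)$ of $f'$ with $|u'|\le H'$ has a *match*, namely a trace $u\in L(p,k)$ of $f$ with the same last state and $\|M(u')/H'-M(u)/H\|\le\varepsilon$.

For $k=0$, the words have length at most 1, and $f'=f$ works.

Assume $(P_{k-1})$. It imposes nothing below a nonempty trace $u'$ ending in $k$. If $u$ matches $u'$, we may therefore continue below $u'$ with a labeling built from $f_u$. Matches concatenate and errors add. This has two consequences.

First, it suffices to prove $(P_k)$ for $p=k$. Second, we can already match *pieces*, the words of $L(p,k)$ with at most one intermediate visit to $k$. If a piece has such a visit and also ends in $k$, then both it and its match end with a $k$-loop.

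Fix a small $\eta>0$ and put $\gamma=\eta^3$. Choose an integer $T\ge1/\gamma$ such that pieces can be matched with error $\gamma$ whenever both horizons are at least $T$. All constants in $O(\cdot)$ below are computable from $n$. Call a $k$-loop $x$ *tidy* if it ends with a $k$-loop of length at most $2\eta|x|$.

*Step 3: One round.* We claim that, for $H,H'$ above a computable bound and every $f$, there are a labeling $f'$ and a prefix-free set of its traces, called *rounds*, as follows. Each trace $x'\in L(k,k)$ of $f'$ that does not properly extend a round has a *partner* $x\in L(k,k)$. The partner is a trace of $f$ with the same last state, and for some $\lambda>0$,

$$\|M(x')-\lambda M(x)\|\le2\eta|x'|.\tag{2}$$

Each such pair is designated *long* or *short*. Long pairs have $\lambda=H'/H$. Short pairs have $|x'|\le2\eta H'$ and $|x|\le2\eta H$. Finally, rounds and their partners are tidy.

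Consider pairs consisting of a state and a matrix with finite entries in $[-2,2]$. Partition them into finitely many *cells*, each with a single state and diameter at most $\gamma$. Choose $e\ge1$ such that $B^e=B^{2e}$ for all boolean matrices $B$ indexed by sets of cells.

For sufficiently large $H,H'$, there are positive multiples $m,m'$ of $e$ for which $(\eta H/T)^{1/m}$ and $(\eta H'/T)^{1/m'}$ are within $\gamma$ of $1+\eta$. Let $t_0=T,\dots,t_m=\eta H$ be a geometric progression, continued afterwards with ratio $1+\eta$. Define $t'_i$ in the same way from $m'$ and $H'$.

Call a trace *open* if its run from $k$ never exceeds $k$. Let $Y_j$ be the set of cells containing $(\text{last state of }u,\ M(u)/t_j)$ for some open trace $u$ of $f$. The graph with edges $Y_j\to Y_{j+1}$, for $j<m$, has a walk of length $m$ from $Y_0$ to $Y_m$. By the choice of $e$, it also has one of length $m'$. Hence there are indices $j(i)$ with

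$$Y_{j(0)}=Y_0,\qquad Y_{j(i)+1}=Y_{j(i+1)},$$

where $j(i)<m$ for $i<m'$, and $j(m'+i)=m+i$ for $i\ge0$.

Let $f'$ agree with $f$ for the first $T$ steps. These traces are their own short partners. At depth $\lceil t'_i\rceil$, for each open trace $u'$ that has not completed a round, we maintain an open trace $u$ of $f$ with the same last state and

$$\|M(u')/t'_i-M(u)/t_{j(i)}\|\le\eta.\tag{3}$$

This is possible for $i=0$ because $Y_{j(0)}=Y_0$.

Below $u'$, use the labeling that matches pieces against $f_u$, with horizons $t'_i$ and $t_{j(i)}$. Follow it until depth $\lceil t'_{i+1}\rceil$, or until the run exceeds $k$, or until it visits $k$ for the second time after $u'$. In the last case, declare a round. For every piece $v'$ read in this way, its match $v$ satisfies

$$\|M(u'v')/t'_i-M(uv)/t_{j(i)}\|\le\eta+\gamma.$$

This gives (2), with partner $uv$ and $\lambda=t'_i/t_{j(i)}$. The pair is short if $i<m'$ and long otherwise. We have $|v'|\le(\eta+2\gamma)t'_i$, and the clock gives $|v|\le(\eta+3\gamma)t_{j(i)}$ and $|u|\ge(1-\eta)t_{j(i)}$. So rounds and their partners are tidy.

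If the construction continues, replace $uv$ by an open trace representing the same cell, using $Y_{j(i)+1}=Y_{j(i+1)}$. After renormalization, the error is at most

$$\frac{\eta+\gamma}{1+\eta}+5\gamma\le\eta$$

for small $\eta$. This restores (3) and proves the claim.

*Step 4: Concatenating rounds.* We use the following aiming inequality. If $\mu_0=0$ and $\mu_{i+1}=\mu_i+a_i+b_i$ in a Euclidean space, with $\langle\mu_i,a_i\rangle\le0$, then

$$|\mu_s|\le\Big(\sum_{i<s}|a_i|^2\Big)^{1/2}+\sum_{i<s}|b_i|.\tag{4}$$

It follows by induction from $\sqrt{(A+B)^2+C^2}\le\sqrt{A^2+C^2}+B$ for $A,B,C\ge0$.

We build $f'$ round by round, as long as the current trace $u'$ has length at most $H'$. Alongside $u'$ we maintain a trace $u$ of $f$, and we build the next round from $f_u$. After the first round, let $u$ be its partner and put $E=\varphi(u)$.

By (1), $E$ is idempotent. For every $k$-loop $x$, the matrix $X(x)=EM(x)E$ has its finite entries in the same places as $E$. We regard these entries as a Euclidean vector, of norm at most $n|x|$. We record pairs $(X'_i,X_i)$ and maintain the vector $\mu=\sum_i(X_i-X'_i)$ by three rules.

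- **(a)** Before each further round, while $f_u$ has a tidy trace $x$ with $|x|\le2\eta H$ and $\langle\mu,X(x)\rangle<0$, append $x$ to $u$ and record $(E,\ X(x)/H)$.
- **(b)** After a short round $x'$, leave $u$ unchanged and record $(X(x')/H',\ E)$.
- **(c)** After a long round $x'$, append its partner $x$ to $u$ and record $(X(x')/H',\ X(x)/H)$.

In case (b), the partner $x$ satisfies $\langle\mu,X(x)\rangle\ge0$, because (a) was exhausted. Apply (4) with $a_i$ equal to $X(x)/H$, $-\lambda X(x)/H'$, and $0$ in the respective cases. The remainder $b_i$ vanishes in case (a). By (2), it has norm $O(\eta|x'|/H')$ in the other cases. Also $|a_i|=O(\eta)$ in all cases. With $\tau=|u|/H$ and $\tau'=|u'|/H'\le1$, we obtain

$$|\mu|=O\big(\sqrt{\eta(\tau+\tau')}+\eta\big).$$

The clock coordinate of $\mu$ is $\tau-\tau'$, up to $O(\eta)$ from the first round. For small $\eta$, it follows that $\tau\le2$. In particular, rule (a) terminates, and $|\mu|=O(\sqrt\eta)$ at all times.

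*Step 5: Comparing products.* Write a trace in $L(k,k)$ of length at most $H'$ as $u'z'$, where $u'$ consists of rounds and $z'$ is unfinished. We match it with $uz$, where $z$ is the partner of $z'$. The matrices $M(z')/H'$ and $M(z)/H$ differ by at most $4\eta$. The same holds for the first round and its partner, if there is a round.

If $x$ is tidy and ends with the loop $y$, then $\varphi(y)E=\varphi(y)$. Hence $\|M(x)-M(x)E\|\le2|y|\le4\eta|x|$. We may therefore insert $E$ after every tidy factor of $u$ and $u'$, with total normalized error $O(\eta)$. It remains to compare $X_1\cdots X_s$ with $X'_1\cdots X'_s$.

Entries of both products are minima over the same paths, namely those in the transitive graph of finite entries of $E$. Fix such a path. It changes strongly connected component at most $n-1$ times. Each of these steps contributes $O(\eta)$ to the difference, since $\|X_i-X'_i\|\le2\eta$.

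The other steps form at most $n$ stretches, each inside a component $C$ on which $E$ is identically 0. Since $X_i=EX_iE$, the matrix $X_i$ is constant on $C\times C$, and so is $X'_i$. A stretch therefore contributes the difference between two values of one coordinate of $\mu$. The total error is $O(\sqrt\eta)$, which proves $(P_k)$.

*Step 6: Exact heights.* For $Z\subseteq S$, put

$$\mathrm{Pre}(Z)=\{s:\exists a\in F\ \forall\sigma\in\Sigma,\ s\varphi(a,\sigma)\in Z\}.$$

Choose $e\ge1$ with $\mathrm{Pre}^e=\mathrm{Pre}^{2e}$. Apply the induction above to $M$ enlarged by a cycle of length $e$, so that all traces of length at most $H'$ are matched and matches preserve length modulo $e$. Let $N$ be a sufficiently large multiple of $e$.

Keep the resulting labeling up to depth $\lfloor(1-2\varepsilon)H'\rfloor$. For a trace $u'$ of this length and its match $u$, the remaining lengths $l'=H'-|u'|$ and $l=H-|u|$ are congruent modulo $e$. They satisfy $e\le l'\le3\varepsilon H'$ and $e\le l\le4\varepsilon H$.

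Let $Z$ contain the $\varphi$-images of the length-$l$ traces of $f_u$. The identity belongs to $\mathrm{Pre}^l(Z)=\mathrm{Pre}^{l'}(Z)$. We can thus label below $u'$ so that every length-$l'$ trace has the same $\varphi$-image as some length-$l$ trace of $f_u$. The total error is at most $8\varepsilon$, and rescaling $\varepsilon$ finishes the proof. ∎

**Proof of Lemma 4.4.** By storing running maxima in states, it suffices to preserve states and averages. Choose $m$ with $d/m\le\varepsilon^2/2$, and then a sufficiently small $\zeta>0$. Partition $[0,1]^d$ into finitely many cells of diameter at most $\zeta$. Fix a finite $\zeta$-dense set $P$ of rational vectors in $[-1,1]^d$.

Cut $f$ into $m$ layers of blocks of height $h=H/m$, and put $h'=H'/m$. Fix a winning strategy for each goal $i$. For a node $z$, let $W_i(z)$ contain the pairs $(q,y)$ such that a play of this strategy reaches $z$ in state $q$ with total weight $Hy$.

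A *task* is a tuple $\tau=(i,q,\text{cell},p)$ with $p\in P$. The set of tasks is independent of $f$, $H$, and $H'$. At a block root $z$, choose a representative $y$ in the cell with $(q,y)\in W_i(z)$, if there is one.

For a leaf $v$ of the block and a state $q'$, let $c_\tau(v,q')$ be the maximum of $\langle p,b\rangle$ over the total weights $b$ of plays from $(z,q)$ to $(zv,q')$ that satisfy

$$(q',\ y+b/H)\in W_i(zv).$$

The maximum of the empty set is $-\infty$. By continuing her winning strategy, Eve can force $\langle p,b\rangle\le c_\tau(v,q')$ in the block. This objective is a scalar sum with a terminal condition depending only on the node and state. Backward induction therefore gives her a strategy $\pi_\tau$ depending only on the node, the state, and Adam's current label. If there is no representative, choose $\pi_\tau$ arbitrarily.

Add the local choices of all strategies $\pi_\tau$ to the labels. Define a block-diagonal min-plus morphism on the enlarged labels and directions, with two kinds of diagonal blocks.

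- For each task, take the transitions of $\mathcal D$ consistent with $\pi_\tau$ for some label of Adam, with costs $-\langle p,\text{weight}\rangle$.
- For each $p\in P$, take the transitions of $\mathcal N$, with costs $\langle p,\text{weight}\rangle$.

This morphism is also independent of $f$, $H$, and $H'$. Apply Lemma 4.3 to it with error $\zeta$, and let $N$ be $m$ times the resulting bound. Each block then has a replacement of height $h'$ whose leaves are matched with its own. Assemble $f'$ from the top, continuing below each new leaf with the replacement of the block below its match. This also defines $\beta$.

For item 1, let $H'x$ be the weight accumulated on $f'$. At each block root, Eve maintains $(q,y)\in W_i(z)$, where $q$ is the current state and $z$ is the corresponding node of $f$. She replaces $y$ by the representative of its cell, chooses $p\in P$ within $\zeta$ of $x-y$, and follows the strategy that the new labels prescribe for this task.

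Suppose this play has total weight $b'$ and ends in state $q'$ at a leaf matched with $v$. The matrix estimate gives a play of $\pi_\tau$ to $(zv,q')$ whose average $p$-weight is at least $\langle p,b'\rangle/h'-\zeta$. Thus $c_\tau(v,q')$ is finite, and a weight $b$ attaining it satisfies

$$\langle p,\ b'/h'-b/h\rangle\le\zeta.\tag{5}$$

Eve replaces $y$ by $y+b/H$. The vector $x-y$ changes by $(b'/h'-b/h)/m$. Including the change of representative, $|x-y|^2$ grows by at most $d/m^2+O_d(\zeta)$ per block. After $m$ blocks it is at most $d/m+O_d(m\zeta)\le\varepsilon^2$. At a leaf, membership in $W_i$ means that the goal is met, which proves item 1.

For item 2, let $Hy$ be the weight accumulated by the given run, and choose $p$ as before. In each new block, take a run of least $p$-weight with the same first and last states as the given run has in the matched block. It exists and satisfies (5) by the matrix estimate. The same calculation applies. ∎

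**Proof of Lemma 4.5.** We use two standard facts. Parity games on countable graphs with finitely many priorities are positionally determined [15]. Games on finite graphs with $\omega$-regular winning conditions are decidable [3].

Let $L$ be a Lipschitz constant for $\Phi$, let $1/\eta\ge2$ be an integer, and fix a rational threshold $\theta$.

*Reports.* A summary is *rounded* if its average lies in $\eta\mathbb Z^d$. A *report* $(s,U)$ consists of a rounded summary for $\mathcal D$ and a set of rounded summaries for $\mathcal N$. An outcome $(v,s')$ *justifies it with error $e$* if $s'$ is $e$-close to $s$, and each member of $U$ is $e$-close to the summary of a run on $v$. The *canonical report* of an outcome rounds $s'$ and the summaries of all runs of $\mathcal N$ on $v$. It is justified with error $\eta$.

A *thread* through reports $(s_i,U_i)$ selects one member of each $U_i$ so that the states fit together, starting in the initial state. Together with $s_i$, the selection gives a pair of last states, a vector of maxima, and an average $a_i\in[0,1]^{2d}$. Put $z_0=0$, and obtain $z_i$ by rounding $(1-\eta)z_{i-1}+\eta a_i$ to the grid $\eta^2\mathbb Z^{2d}$.

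If the colors of the state pairs stabilize, the *estimate* of the thread is $\Phi$ applied to the final color, the coordinatewise lower limit of $z_i$, and the upper limit of the maxima. The report sequences that have a thread with estimate at least $\theta$ form an effectively $\omega$-regular language. Let $\mathcal P$ be a deterministic parity automaton for it whose states also store the current state of $\mathcal D$.

Take $N$ from Lemma 4.4, with error $\eta$ and one goal per state of $\mathcal P$. Cut the infinite tree into layers of slabs of heights $h_i=N\lceil(1-\eta)^{-i}\rceil$. Then $h_i/(h_1+\dots+h_i)\to\eta$.

Suppose the slab summaries of an actual pair of runs are $3\eta$-close to those of a thread. The running averages $A_i$ at the slab boundaries satisfy

$$\|z_i-A_i\|_\infty\le(1-\eta)\|z_{i-1}-A_{i-1}\|_\infty+4\eta^2+o(1).$$

Between boundaries, the running average moves by at most $\eta+o(1)$. Consequently,

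$$|\text{payoff}-\text{estimate}|\le5L\eta.\tag{6}$$

*Profiles.* A *profile* is a set of binary relations on the states of $\mathcal P$. It is *$(H,e)$-realizable* if there is a slab of height $H$, with a relation $R_v$ from the profile assigned to each leaf $v$, such that the following holds for every state $p$. Starting in the $\mathcal D$-state stored in $p$, Eve can force an outcome $(v,s')$ that justifies, with error $e$, a report taking $p$ to some $p'$ with $(p,p')\in R_v$.

By Lemma 4.4, $(H,e)$-realizability implies $(H',e+\eta)$-realizability for all positive multiples $H,H'$ of $N$. Indeed, assign $R_{\beta(v')}$ to each new leaf $v'$.

In the *profile game*, Eve repeatedly chooses an $(N,2\eta)$-realizable profile and Adam chooses a relation from it. Eve wins if every infinite path through the chosen relations, from the initial state of $\mathcal P$, satisfies the parity condition. The available profiles can be found by exhaustive search, and the winning condition is $\omega$-regular. So the winner is computable.

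*If the monitor's value exceeds $\theta+5L\eta$, Eve wins.* Choose $f$ witnessing this inequality. Play the slab games on $f$ in succession, feeding the canonical reports to $\mathcal P$. A strategy of Adam determines a labeling $g$. Against it, some branch and run have payoff above $\theta+5L\eta$, so $\mathcal P$ accepts by (6).

By positional determinacy, Eve has a winning strategy whose behavior in a slab depends only on its root, the state of $\mathcal P$ there, and the moves inside it. Extend this strategy arbitrarily to all states. For each leaf $v$ of a slab, let $R_v$ contain $(p,p')$ if a play of the strategy from $p$ ends at $v$ in $p'$.

These relations form an $(h_i,\eta)$-realizable profile, which is therefore $(N,2\eta)$-realizable. In the profile game, Eve offers the profile of the current slab and then moves to a leaf carrying the relation that Adam chooses. Every infinite path through the relations comes from a play of her winning strategy.

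*If Eve wins, the value is at least $\theta-5L\eta$.* Every available profile is $(h_i,3\eta)$-realizable for every $i$. Assemble $f$ from such slabs according to her winning strategy, treating the relation at each leaf as Adam's reply.

Against any $g$, the strategies witnessing realizability produce a branch and a sequence of justified reports. The run of $\mathcal P$ on these reports follows the chosen relations, so it accepts. A thread with estimate at least $\theta$ then yields an actual run of $\mathcal N$, and (6) applies.

Solving the profile game for a sufficiently small $\eta$ and a finite grid of thresholds approximates the value. ∎

### Proofs of Section 5

**Proof of Lemma 5.1.** The machine starts with both counters zero, outside its halting state. An instruction either increments a counter, or tests it for zero and decrements it on the nonzero branch. Put $R=r^2$.

A token's state consists of a control state and a place. The control state depends only on commands and replies, so all tokens share it. The places are the initial *pool*, the absorbing places *good* and *bad*, and five *piles* $x_1^+,x_1^-,x_2^+,x_2^-,y$.

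To *thin* a pile by a divisor $e$ of $R^2$, Eve chooses a number in $\{1,\dots,R^2\}$ for each of its tokens. Adam names $R^2/e$ numbers, and the tokens with other numbers return to the pool. The test repeats the following trial. Malformed moves are read as fixed legal moves.

1. Eve chooses a number in $\{0,\dots,5\}$ for each pool token. Tokens with 0 stay in the pool. Adam assigns the other five groups bijectively to the piles. The machine is reset.
2. One instruction is simulated, with Eve's command choosing the branch. If it changes counter $i$ by $\delta_i\in\{-1,0,1\}$, then $x_i^\pm$ is thinned by $R^{1\mp\delta_i}$. The pile $y$ is thinned by $R$.
3. Adam either returns to step 2 or *cashes* a pile. He may cash $x_1^+$ or $x_2^+$, and also $x_i^-$ if the branch just taken asserts that counter $i$ is zero. In the halting state he must cash.
4. In one step, the cashed pile goes to good, the pile $y$ is thinned by $r$ and its survivors go to bad, and the other piles return to the pool.

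Let $c_i$ be the sum of the changes to counter $i$ in the current trial.

Suppose the machine halts after $m$ instructions. Eve uses $b=5R^{2m+2}$ pool tokens per trial, simulates faithfully, and splits all groups evenly. The pile sizes then satisfy $x_i^\pm=R^{\pm c_i}y$. Every cashable pile has size at least $y>0$. Each trial thus produces a good token, and at least $r$ times as many good tokens as bad ones.

With $K=rb$ tokens, Eve continues until fewer than $K/r$ remain in the pool. This takes boundedly many steps and leaves at most $K/r$ bad tokens. Afterwards she keeps the remaining tokens in the pool. This proves item 1.

Suppose the machine does not halt. Adam assigns the heaviest group to $y$. When thinning, he keeps the heaviest groups for $y$ and the lightest groups for the other piles. The pile weights then satisfy $x_i^\pm\le R^{\pm c_i}y$.

He cashes at the first incorrect branch, without which the halting state cannot be reached. Either a positive counter was declared zero, or a counter became $-1$. In both cases a cashable pile has weight at most $y/R$, while weight at least $y/r$ goes to bad. The bad weight is therefore always at least $r$ times the good weight. ∎

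**Proof of Lemma 5.2.** Take the test of Lemma 5.1, with its replies as directions. Along a branch, position $t$ is the node at depth $t$, and step $t$ leaves that node.

*The labels.* An $F$-label consists of an action, which is a command bit or *wait*, and an optional mark, which is *phase*, *start*, or *stop*. The marks divide a branch into *phases*. The *stake* of a phase is the number of wait steps with which it begins. A *check* is an interval from a start mark up to, but excluding, the next start or stop mark.

A $G$-label contains a map $\pi:Q\times B\to\Sigma$ and two flags, *open* and *close*. The flags control a status that is initially idle. An open flag at an idle position begins a *window* $W$. The window ends at the first later position with both a close flag and a start mark. The check $C$ beginning there is *attached* to $W$. When $C$ ends, the status is idle again.

*The automaton.* In each phase that begins in a window, $\mathcal E$ moves one fresh token through the test. At a command, it guesses a choice $b$ for the token's state $q$. The direction must then be $\pi(q,b)$, and it serves as the reply. At all other steps, the direction must be $\pi(q_0,b_0)$ for a fixed pair $(q_0,b_0)$. A run that violates these rules *dies*, meaning that it enters a sink of weight $-1$. The phase is *won* if the token is good at its end.

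Idle steps have weight 0. When a window opens, the run guesses one of three modes, with the following weights per step.

| Mode | In $W$ | In the attached check $C$ |
|---|---|---|
| young | $-2$ | $1$ |
| old | $1$ | $-2$ |
| betting | $16$ on the initial wait steps of phases bet on, otherwise $0$ | $-1$ |

In betting mode, the run may bet on any phase beginning in $W$. It dies if such a phase ends without being won. If $S(W)$ is the total stake of the won phases in $W$, the best total weight on $W\cup C$ is

$$\max\big(|C|-2|W|,\ \ |W|-2|C|,\ \ 16S(W)-|C|\big).\tag{7}$$

Modes and bets do not affect the directions.

Alternatively, the root label of $g$ may select one of two *audits*. In an audit there are no windows, and the weights are $\chi-1/5$ or $1/4-\chi$, respectively. Here $\chi$ is 1 inside checks and 0 elsewhere.

*The halting case.* Take $K,T$ from Lemma 5.1. Every phase of $f$ consists of $T$ waits followed by $T$ commands. The commands follow Eve's strategy for $K$ imagined tokens, numbered $1,\dots,K$ and reset in each phase.

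For $1\le j\le K$, partition the phases into consecutive *blocks of order $j$*, each containing $16^j$ phases. Such a block is *certified* if token $j$ ends good in at least three quarters of the $16^j$ phases preceding it. Within the second, sixth, tenth, and subsequent every fourth block of order $K$, let the checks be the maximal certified blocks. There are no other checks. Certification depends only on the past, so this defines a labeling.

Consider one of these blocks of order $K$ together with its predecessor. Some token $j$ fails in at most $4\cdot16^K/r$ of their phases. The uncertified blocks of order $j$ therefore cover at most a fraction $16/r$ of the later block. Hence checks occupy between $1/5$ and $1/4$ of every group of four blocks of order $K$, and both audits have nonnegative value.

Now fix any $g$ that selects no audit. Suppose a phase begins $2T\alpha$ steps after the current window opened. If

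$$16^j/8\le\alpha<2\cdot16^j$$

for some $j\in\{1,\dots,K\}$, the run imitates token $j$ throughout that phase. These ranges are disjoint. Otherwise the run makes arbitrary choices. This determines a branch, and we choose modes and bets with that branch known.

If $|W|\le|C|/2$, use young mode. If $|W|\ge2|C|$, use old mode. In the remaining case, let $C$ have order $j$. The run imitates token $j$ in the last $\frac38 16^j$ phases of $W$. At most $\frac14 16^j$ of them are lost, so $S(W)\ge T16^j/8=|C|/16$. Bet on exactly the won phases. In each case the total weight is nonnegative.

Use old mode for a window that never ends. Checks have bounded length, and so do the windows played in young mode. All partial sums are therefore bounded below, and the run has value at least 0.

*The nonhalting case.* Fix $f$. If on some branch the checks have lower density below $1/6$ or upper density above $1/3$, let $g$ force this branch and select the appropriate audit. Every run then has value at most $-1/30$.

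Assume there is no such branch. Every branch then has infinitely many checks, all finite. All sufficiently late checks $C=[t,t+\ell)$ on it satisfy $\ell\le3t/5$.

For a check $C=[t,t+\ell)$, let $2^j$ be the largest power of two not exceeding $\max(1,\ell/2)$. Let $s$ be the largest multiple of $2^j$ not exceeding $t-\ell$. The *canonical window* of $C$ is $W=[s,t)$. It satisfies

$$2^j\le\ell\le|W|\le3\ell/2,\qquad |W|<5\cdot2^j.\tag{8}$$

For late checks, $s\ge t/10$.

We construct $g$ in stages. A stage starts at an idle node of depth $n_0$. Call a check *usable* if its canonical window starts at or after $n_0$. Cut each branch below the node at the first depth $n>8000n_0$ at which the completed usable checks have total length at least $n/7$. Every branch has such a depth, so König's lemma gives a finite tree.

On this tree, consider the following game. Adam opens and closes windows and chooses directions. Whenever a token is present at a command, Eve first chooses its move. Eve receives:

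- $16$ times the stake of each won phase in a window;
- $-|C|/2$ for each completed attached check with $|C|\le|W|\le3|C|/2$;
- $+\infty$ for any other attached check, or if the status at the leaf is not idle;
- $n/250$ at a leaf of depth $n$.

A position records the node, the status with the starting positions of the current window and attached check, and the token's state if there is a token. Payoffs are additive, so backward induction gives both players optimal positional strategies.

**Claim.** *The value of this game is negative.*

Fix Eve's optimal positional strategy. We first construct a branch and then choose windows along it.

An *agent* is a pair $(j,s)$ such that $s\ge n_0$ is a multiple of $2^j$, and $2^j$ does not exceed the largest leaf depth. It is *alive* on $[s,s+5\cdot2^j)$. In each phase beginning there, it owns a token that moves as Eve's strategy prescribes for a window opened at $s$. For each $j$, at most five agents are alive at any position.

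A phase has *rank $k$* if it contains a command and its stake lies in $[2^k,2^{k+1})$. The rank is known at the first command. The *participants* of the phase are the agents alive at its beginning with $j\ge k-2$. Give each participant the weight

$$2^{k-j}\,r^{a_k}\,4^{-b_k},$$

where $b_k$ counts its earlier participations in phases of rank $k$, and $a_k$ counts those it won. At the commands of the phase, choose directions by Adam's strategy from Lemma 5.1 for this weighted population. Choose all other directions arbitrarily.

Suppose the participants have total weight $\Omega$. The winners have weight at most $\Omega/r$. After the counts are updated, the total weight is therefore at most $(\Omega+\Omega)/4=\Omega/2$.

In the next phase of rank $k$, each participant either took part in this one or is new to rank $k$. The new participants have total weight at most $5\sum_{j\ge k-2}2^{k-j}\le40$. By induction, $\Omega\le80$, and every updated weight is at most 40. Thus each agent satisfies, for $k\le j+2$,

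$$6000\,a_k\le6+j-k+2b_k.$$

Let $C$ be a completed usable check of length $\ell$, with canonical window $W$ and corresponding agent $(j,s)$. By (8), this agent participates in every ranked phase contained in $W$. Taking the counts at the end of $W$ gives

$$S(W)\le\sum_{k\le j+2}2^{k+1}a_k\le\frac{80\cdot2^j+4|W|}{6000}\le\frac{\ell}{64}.$$

So opening $W$ and attaching $C$ gives Eve at most $-\ell/4$.

Let $n$ be the depth of the leaf reached. The intervals $W\cup C$ of the completed usable checks cover at least $n/7$ steps. Selecting disjoint intervals greedily by decreasing length retains at least a third of the length of their union. By (8), the selected checks have total length at least $2n/105$.

Adam follows the constructed branch and opens exactly the selected windows. Since Eve's strategy is positional, her token behaves in each window as the corresponding agent's token did. Her payoff is at most $-n/210+n/250<0$. This proves the claim.

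Now take Adam's optimal positional strategy. Flags matter only at idle positions and phase boundaries, where no token is present. By induction on depth, his flags and the status therefore depend only on the node. His directions depend only on the node, the token's state, and Eve's current choice. The strategy is thus described by $G$-labels, which we use for this stage. At each leaf that can be reached, we start a new stage. All other labels are arbitrary.

For $|C|\le|W|\le3|C|/2$, expression (7) is at most $16S(W)-|C|/2$. Hence every surviving run gains at most $-n/250$ during a stage ending at depth $n$. Its total weight at that depth is at most

$$16n_0-n/250\le-n/500.$$

This happens infinitely often, so its value is at most $-1/500$. Runs that die have value $-1$. ∎

### Proofs of Section 6

**Proof of Corollary 6.1.** Each listed sentence has at most two alternations, so Theorem 3.2 applies. ∎

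**Proof of Corollary 6.2.** Encode a run by a labeling that selects a transition for each state and input label. Let $v_i(t,\rho_i,w)$ be the value of branch $w$ in the run $\rho_i$ of $\mathcal T_i$ on $t$. It is a term in the values of deterministic automata reading $t$ and $\rho_i$ along $w$. The required number is

$$\sup_{t,\rho_1}\ \inf_{\rho_2,w_1}\ \sup_{w_2}\ \big(v_1(t,\rho_1,w_1)-v_2(t,\rho_2,w_2)\big).$$

Lemmas 4.2 and 4.5 apply. ∎
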